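\documentclass[10pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\pf}{\noindent{\it Proof:\quad}}
\newcommand{\dne}{\hfill $\Box$\vspace{0.3cm}}
\newcommand{\Sn}{{\rm Sym}_{n}}
\newcommand{\Sm}{{\rm Sym}_{n-1}}

\begin{document}

\title{The Deletion of a Letter and the \\ Reconstruction of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of distorted copies needed to identify an unknown vertex of a graph is governed by the largest intersection of two metric balls with distinct centres. For the transposition Cayley graph on the symmetric group of degree $n$, Levenshtein and Siemons expressed this maximum in terms of Stirling numbers when the radius $r$ is fixed and $n$ is sufficiently large.

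\medskip
We give a short proof of their theorem by a single induction on $n$, starting from the graph $K_{3,3}$. No asymptotic estimate is involved, and the formula is obtained for all $n\geq 3$ and all $r\geq 1$. In particular this proves a conjecture of Konstantinova, Levenshtein and Siemons.
\end{abstract}

\section{Introduction: An Inductive Approach to the \\ Reconstruction of Permutations}

Levenshtein \cite{lev1,lev2} asked how many distorted copies of a sequence are needed to determine the sequence itself, and in \cite{ls} Levenshtein and Siemons studied this question for graphs and groups. Let $\Gamma=(V,E)$ be a finite connected graph whose edges stand for single errors. Write $d(x,y)$ for its path distance and $B_r(x)$ for the set of vertices within distance $r$ of $x$, and put
\begin{equation}\label{defN}
N(\Gamma,r)=\max_{x,y\in V,\ x\neq y}|B_r(x)\cap B_r(y)|\,.
\end{equation}
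Then any $N(\Gamma,r)+1$ distinct vertices of a ball of radius $r$ determine its centre.

Our subject is the {\it transposition Cayley graph} $\Sn(T)$. Its vertices are the permutations of $\{1..n\}$, with $x$ adjacent to $y$ when $x^{-1}y$ is a transposition. Konstantinova, Levenshtein and Siemons \cite{kls} found that $N(\Sn(T),1)=3$ and $N(\Sn(T),2)=\frac32(n+1)(n-2)$. They conjectured \cite[Conjecture~1]{kls} that for all $r\geq 1$ and $n\geq 2r+1$ the maximum in (\ref{defN}) is attained when $x^{-1}y$ is a $3$-cycle.

Let $c(n,m)$ count the permutations of $\{1..n\}$ with $m$ cycles, and let $c_{3^1}(n,m)$ count those among them which have $1$, $2$ and $3$ in one cycle. Both numbers are $0$ for $m\leq 0$. The main theorem of Levenshtein and Siemons \cite[Theorem~9]{ls} states that for fixed $r\geq 1$ and sufficiently large $n$ a $3$-cycle does give the maximum, and that
\begin{equation}\label{main}
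N(\Sn(T),r)=\sum_{i=0}^{r-1}c(n,n-i)+c_{3^1}(n,n-r)+c_{3^1}(n,n-r-1)\,.
\end{equation}
Their proof sorts the pairs $x,y$ by distance. Distances $1$ and $2$ are handled by classifying paths, larger distances by counting the ascents on a path, and the resulting expressions are compared by their growth in $n$.

The work closest to ours is that of Phongpattanacharoen and Siemons \cite[Section~3.2]{ps}. By deleting a letter from the cycle notation they showed that $|B_r(x)\cap B_r(y)|$ obeys the recursion of the Stirling numbers, provided that $x^{-1}y$ has a fixed point. The recursion stops when the fixed points are used up, and so each cycle type needs its own initial values.

The observation of the present paper is that without a fixed point the recursion survives as an {\it inequality}, see Lemma~\ref{key}. The use of deletion and the equality statement in that lemma are due to \cite{ps}; what we add is the inequality. It allows one induction to treat all pairs $x,y$ together, whatever their distance. The result is Theorem~\ref{thm}, which gives (\ref{main}) and the conjecture of \cite{kls} for all $n\geq 3$ and $r\geq 1$. We know of no earlier proof of that conjecture. The general plan of splitting an intersection according to one symbol and then using induction is familiar from the reconstruction of sequences \cite{lev2}.

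Section~2 contains the elementary facts we need, and the proof is completed in Section~3.1. No result of \cite{kls,ls,ps} is assumed. In Section~3.2 we add a simpler form of (\ref{main}) and find all pairs at which the maximum occurs.

\section{Permutations and the deletion of a letter}

Products are read from right to left, $e$ is the identity, and the symbol $(j,j)$ stands for $e$. We let $[P]$ be $1$ if the statement $P$ is true and $0$ otherwise.

For $g\in\Sn$ let $\ell(g)$ be $n$ minus the number of cycles of $g$, fixed points included. Multiplication by a transposition joins two cycles or splits one, and any cycle of length at least $2$ can be split in this way. This gives Cayley's formula $d(x,y)=\ell(x^{-1}y)$. We identify $\Sm$ with the stabilizer of $n$ in $\Sn$, which does not affect $\ell$.

If $g(n)=j$ then $h=(j,n)g$ fixes $n$, and on $\{1..n-1\}$ its cycles are those of $g$ with the letter $n$ deleted. The deletion removes one letter, and it removes a cycle exactly when $j=n$. This is the classical argument behind the Stirling recursion, see \cite[Section~1.3]{stanley}, and we record it as follows.

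\begin{lemma}\label{del} \,
Each $g\in\Sn$ has a unique expression $g=(j,n)h$ with $1\leq j\leq n$ and $h\in\Sm$. Here $j=g(n)$, the permutation $h$ arises from $g$ by deleting $n$ from its cycle, and
$$\ell(g)=\ell(h)+[\,j\neq n\,]\,.$$
\end{lemma}

For $n\geq 3$ and any integer $r$ let $F(n,r)$ be the number of $g\in \Sn$ such that either $\ell(g)\leq r-1$, or $\ell(g)\in\{r,r+1\}$ and $1,2,3$ lie in one cycle of $g$. For $r\geq 1$ this is the right hand side of (\ref{main}). Deleting a letter $n\geq 4$ has no effect on whether $1,2,3$ share a cycle. So Lemma~\ref{del}, with the terms $j=n$ and $j<n$ taken separately, gives
\begin{equation}\label{rec}
F(n,r)=F(n-1,r)+(n-1)\,F(n-1,r-1)\qquad\mbox{for } n\geq 4\,.
\end{equation}

\section{Intersections of balls in the transposition graph}

For $w\in\Sn$ and any integer $r$ put
$$I_n(w,r)=\{\,g\in\Sn\,:\,\ell(g)\leq r \mbox{ \ and \ } \ell(wg)\leq r\,\}\,.$$
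If $w=x^{-1}y$ then $g\mapsto yg$ is a bijection from $I_n(w,r)$ to $B_r(x)\cap B_r(y)$. Our task is therefore to maximize $|I_n(w,r)|$ over $w\neq e$. As $\ell$ is invariant under conjugation, $|I_n(w,r)|$ depends only on the conjugacy class of $w$.

\subsection{The value of $N(\Sn(T),r)$ for all $n$ and $r$}

For $w\in\Sn$ and $1\leq j\leq n$ define
\begin{equation}\label{wj}
w_j\,=\,\big(w(j),n\big)\,w\,\big(j,n\big)\,=\,\big(w(j),n\big)\,\big(w(j),w(n)\big)\,w\,.
\end{equation}
The first expression shows that $w_j$ belongs to $\Sm$. The second shows that if $w$ fixes $n$ then $w_j=w$ for all $j$.

\begin{lemma}\label{key} \,
For $n\geq 2$, for $w\in\Sn$ and for any integer $r$ we have
\begin{equation}\label{ineq}
|I_n(w,r)|\,\leq\, |I_{n-1}(w_n,r)|+\sum_{j=1}^{n-1}|I_{n-1}(w_j,r-1)|\,,
\end{equation}
with equality if $w$ fixes $n$.
\end{lemma}

\pf If $g=(j,n)h$ with $h\in\Sm$ then $wg=(w(j),n)\,w_jh$. Applying Lemma~\ref{del} to both $g$ and $wg$ we get $|I_n(w,r)|=|A_1|+\cdots+|A_n|$, where
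$$A_j=\big\{\,h\in\Sm\,:\ \ell(h)\leq r-[\,j\neq n\,]\,,\ \ \ell(w_jh)\leq r-[\,w(j)\neq n\,]\,\big\}\,.$$
Let $k=w^{-1}(n)$. For $j\notin\{k,n\}$ we have $A_j=I_{n-1}(w_j,r-1)$. If $k=n$ then $A_n=I_{n-1}(w_n,r)$, and (\ref{ineq}) holds with equality.

Now let $k\neq n$. By the second expression in (\ref{wj}) both $w_n$ and $w_k$ are equal to $u=(w(n),n)\,w$. Thus
\begin{align*}
A_n&=\{\,h\in\Sm\,:\ \ell(h)\leq r\,,\ \ \ell(uh)\leq r-1\,\}\,,\\
A_k&=\{\,h\in\Sm\,:\ \ell(h)\leq r-1\,,\ \ \ell(uh)\leq r\,\}\,.
\end{align*}
The union of these sets lies in $I_{n-1}(u,r)$ and their intersection is $I_{n-1}(u,r-1)$. Hence
$$|A_n|+|A_k|=|A_n\cup A_k|+|A_n\cap A_k|\leq |I_{n-1}(w_n,r)|+|I_{n-1}(w_k,r-1)|\,,$$
and (\ref{ineq}) follows. \dne

\begin{theorem}\label{thm} \quad
For all $n\geq 3$ and $r\geq 1$ we have
$$N(\Sn(T),r)=\sum_{i=0}^{r-1}c(n,n-i)+c_{3^1}(n,n-r)+c_{3^1}(n,n-r-1)\,.$$
This number equals $|B_r(x)\cap B_r(y)|$ whenever $x^{-1}y$ is a $3$-cycle. In particular, the maximum is attained by centres at distance $2$.
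\end{theorem}

\pf We show by induction on $n\geq 3$ that $|I_n(w,r)|\leq F(n,r)$ for all integers $r$ and all $w\neq e$, with equality when $w$ is a $3$-cycle.

For $n=3$ the graph is $K_{3,3}$. Both sides are $0$ if $r\leq 0$ and $6$ if $r\geq 2$. For $r=1$ we have $F(3,1)=3$, while $|I_3(w,1)|$ is $2$ for a transposition and $3$ for a $3$-cycle.

Let $n\geq 4$. If $w$ has a fixed point then after conjugation it fixes $n$, and so $w_j=w\neq e$ for all $j$. If $w$ has no fixed point then again $w_j\neq e$ for all $j$, since otherwise $w=(w(j),n)(j,n)$ would move at most three letters. So the induction hypothesis applies to every term on the right of (\ref{ineq}), and by (\ref{rec})
$$|I_n(w,r)|\,\leq\, F(n-1,r)+(n-1)\,F(n-1,r-1)\,=\,F(n,r)\,.$$
If $w$ is a $3$-cycle then it has a fixed point, which we have taken to be $n$. Then (\ref{ineq}) is an equality and every $w_j=w$ is a $3$-cycle, so that equality holds throughout. \dne

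\subsection{The Poincar\'e polynomial and the extremal pairs}

The proof of (\ref{main}) is now complete. The same induction yields two further facts. By Lemma~\ref{del} the Poincar\'e polynomial of $\Sn(T)$ is
$$\Pi_n(t)=\sum_{i=0}^{n-1}c(n,n-i)\,t^i=(1+t)(1+2t)\cdots\big(1+(n-1)t\big)\,,$$
and with its help the numbers $c_{3^1}$ can be removed from the formula.

\begin{corollary} \,
For $n\geq 3$ we have
\begin{equation}\label{gf}
\sum_{r\geq 1}N(\Sn(T),r)\,t^r=\Big(\frac1{1-t}-\frac1{1+2t}\Big)\,\Pi_n(t)\,,
\end{equation}
and hence, for all $r\geq 1$,
$$N(\Sn(T),r)=\sum_{i=0}^{r-1}\big(1-(-2)^{r-i}\big)\,c(n,n-i)\,.$$
\end{corollary}

\pf For $n=3$ both sides of (\ref{gf}) are $3t(1+t)/(1-t)$. In passing from $n-1$ to $n$ both are multiplied by $1+(n-1)t$; for the left hand side this follows from Theorem~\ref{thm}, from (\ref{rec}) and from $F(n-1,0)=0$. Now compare coefficients. \dne

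\noindent{\sc Remark:}\quad For $r=1$ and $r=2$ we recover the values $3$ and $3\binom n2-3=\frac32(n+1)(n-2)$ of \cite{kls}. For $r\geq n-1$ each ball is the whole group, so that all pairs of centres give the maximum. For smaller radii the extremal pairs are as follows.

\begin{prop} \,
Let $1\leq r\leq n-2$ and $x\neq y$. Then $|B_r(x)\cap B_r(y)|=N(\Sn(T),r)$ only if $x^{-1}y$ is a $3$-cycle.
\end{prop}

\pf We use induction on $n$; the case $n=3$ was seen above. Let $n\geq 4$ and suppose that $w=x^{-1}y$ is not a $3$-cycle. As in the proof of Theorem~\ref{thm} we may assume that $w_j\neq e$ for all $j$. It is enough to find a term on the right of (\ref{ineq}) which falls short of its bound.

Since $w_n=w_j$ for some $j<n$, both $|I_{n-1}(w_n,r)|$ and $|I_{n-1}(w_n,r-1)|$ occur there. One of $r$ and $r-1$ lies in $\{1..n-3\}$, so by induction we are done unless $w_n$ is a $3$-cycle. In that case $w\neq w_n$, so that $w$ moves $n$ and $\ell(w)=3$ by Lemma~\ref{del}. If $r=1$ then the two balls are disjoint. If $r\geq 2$ choose $j\notin\{n,w^{-1}(n)\}$. Then $w_j$ is odd, hence not a $3$-cycle, and $|I_{n-1}(w_j,r-1)|<F(n-1,r-1)$ by induction. \dne

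\begin{thebibliography}{9}

\bibitem{kls} E. Konstantinova, V.I. Levenshtein and J. Siemons, Reconstruction of permutations distorted by single transposition errors, arXiv:math/0702191 (2007).

\bibitem{lev1} V.I. Levenshtein, Efficient reconstruction of sequences, {\it IEEE Trans. Inform. Theory} {\bf 47} (2001), 2--22.

\bibitem{lev2} V.I. Levenshtein, Efficient reconstruction of sequences from their subsequences or supersequences, {\it J. Combin. Theory Ser. A} {\bf 93} (2001), 310--332.

\bibitem{ls} V.I. Levenshtein and J. Siemons, Error graphs and the reconstruction of elements in groups, {\it J. Combin. Theory Ser. A} {\bf 116} (2009), 795--815. Numbering as in arXiv:1110.5045.

\bibitem{ps} T. Phongpattanacharoen and J. Siemons, Metric intersection problems in Cayley graphs and the Stirling recursion, {\it Aequationes Math.} {\bf 85} (2013), 387--408. Numbering as in arXiv:1202.4493.

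\bibitem{stanley} R.P. Stanley, {\it Enumerative Combinatorics}, Volume 1, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
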